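\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bc}{\mathbf c}
\newcommand{\id}{\mathrm{id}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Invariant Densities of Piecewise Linear Maps with Pisot Slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\beta$ be a Pisot number. Fix finitely many affine branches with slopes of the form $\pm\beta^e$, $e\in\Z$, and constant terms in $\Q(\beta)$, and let the discontinuities between them vary. We prove that, for almost every position of the discontinuities at which the map is eventually expanding, every absolutely continuous invariant probability measure has a step function as its density. This covers piecewise linear Lorenz maps with a contracting branch. It also shows that $\beta x+\alpha \pmod 1$ has matching for almost every $\alpha$, for every Pisot number $\beta$. Conversely, if $\beta$ is neither a Pisot nor a Salem number, then matching fails on an interval of values of $\alpha$.
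\end{abstract}

\maketitle

\section{Introduction}

The piecewise linear Lorenz maps of $[0,1]$ are the maps
\[
f_{a,b,c}(x)=\begin{cases} a(x-c)+1, & x<c,\\ b(x-c), & x>c,\end{cases}
\]
with $a,b>0$, $0<c<1$, $ac\le1$ and $b(1-c)\le1$. Ding, Fan and Yu \cite{DFY} showed that $f_{a,b,c}$ has an absolutely continuous invariant probability measure (acim) exactly when $ac+b(1-c)\ge1$. When the inequality is strict, they showed that some iterate is expanding, even if one slope is less than one, and that the acim is unique. They also computed the density in some special cases. In general the density is an infinite series with jumps along the two critical orbits \cite{Go}. We ask when it has only finitely many jumps.

The basic example is $T_{\beta,\alpha}(x)=\beta x+\alpha\pmod 1$, with $\beta>1$ and $0\le\alpha<1$. Put
\[
x_n=T_{\beta,\alpha}^n(0+),\qquad y_n=T_{\beta,\alpha}^n(1-).
\]
The acim is unique, and its density is proportional to Parry's series \cite{P,Ho}
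\begin{equation}\label{parry}
\sum_{n\ge0}\beta^{-n}\big(\mathbf 1_{[0,y_n)}-\mathbf 1_{[0,x_n)}\big).
\end{equation}
This is a step function if both orbits are finite, which for fixed $\beta$ happens for only countably many $\alpha$. It is also a step function if $x_n=y_n$ for some $n$. The latter property is called \emph{matching}.

Matching was studied first for $\alpha$-continued fractions, where it holds for almost every parameter \cite{CT,KSS}. Bruin, Carminati and Kalle \cite{BCK} raised the question of which slopes $\beta$ have this property in the family $T_{\beta,\alpha}$. They proved it for the quadratic Pisot numbers and for the tribonacci number, and gave numerical evidence in further cases. A family with slopes $1$ and $-s$ was treated for integer $s$ in \cite{BCMP}. These proofs follow the differences between the two critical orbits explicitly. To our knowledge the question has remained open for general Pisot numbers.

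Recall that an algebraic integer $\beta>1$ is a \emph{Pisot number} if its other conjugates lie in the open unit disc. It is a \emph{Salem number} if they lie in the closed disc and at least one lies on the circle. Integers $\beta\ge2$ count as Pisot numbers.

Fix non-constant affine maps $g_0,\dots,g_k$ of $\R$. Given $\bc=(c_1,\dots,c_k)$ with $c_1<\dots<c_k$, put $c_0=-\infty$, $c_{k+1}=+\infty$ and
\[
f_{\bc}(x)=g_i(x)\qquad (c_i<x<c_{i+1}).
\]
The set of \emph{critical points} is $C=\{c_1,\dots,c_k\}$. We say that $f=f_\bc$ is \emph{eventually expanding on} a compact interval $I$ if $C\subset\operatorname{int}I$, $f(I\setminus C)\subset I$, and for some $N$ we have $|(f^N)'|>1$ on $I$ wherever $f^N$ is defined. The critical point $c_j$ \emph{matches} if there are $n,\ell\ge1$ with
\[
f^n(c_j+)=f^\ell(c_j-),\qquad (f^n)'(c_j+)=(f^\ell)'(c_j-).
\]

\begin{thmA}
Let $\beta$ be a Pisot number, and let $g_i(x)=\pm\beta^{e_i}x+t_i$ with $e_i\in\Z$ and $t_i\in\Q(\beta)$. For Lebesgue almost every $\bc$, the following hold whenever $f_\bc$ is eventually expanding on an interval $I$ and $\mu$ is an acim of $f_\bc|_I$.
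\begin{enumerate}
\item Every critical point in the support of $\mu$ matches.
\item The density of $\mu$ is a step function.
\end{enumerate}
In particular, let $a$ and $b$ be integer powers of $\beta$. For almost every $c$ such that $f_{a,b,c}$ is defined and $ac+b(1-c)>1$, the point $c$ matches and the invariant density of $f_{a,b,c}$ is a step function.
\end{thmA}

There is no restriction on the degree or the norm of $\beta$. Branches may be contracting or orientation reversing, and the map need not be transitive.

For $T_{\beta,\alpha}$ we also prove a converse.

\begin{thmB}
Let $\beta>1$.
\begin{enumerate}
\item Suppose that $\beta$ is a Pisot number. For all $\alpha$ in an open subset of $(0,1)$ of full measure, $T_{\beta,\alpha}$ has matching and its invariant density is a step function. The parameters $\alpha$ for which $(x_n)$ and $(y_n)$ are both periodic are dense.
\item Suppose that $\beta$ is neither a Pisot nor a Salem number. There is a non-empty open interval $W\subset(0,1)$, contained in $(0,2-\beta)$ if $\beta<2$, with the following property. For every $\alpha\in W$, the map $T_{\beta,\alpha}$ has no matching, one of the orbits $(x_n)$, $(y_n)$ is infinite, and the invariant density has infinitely many jumps.
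\end{enumerate}
\end{thmB}

For $0<\alpha<2-\beta$, the shift associated with $T_{\beta,\alpha}$ is of finite type exactly when $(x_n)$ and $(y_n)$ are periodic \cite{LSS}. Li, Sahlsten, Samuel and Steiner \cite{LSSS} asked whether such $\alpha$ are dense in $(0,2-\beta)$ when $\beta$ is a root of a Perron number. This was proved for the multinacci numbers in \cite{QSW}, and Sun, Li and Ding \cite{SLD} proved density inside each matching interval. By Theorem B, the answer is yes for every Pisot number, and no for every number that is neither Pisot nor Salem. We do not settle the case of Salem numbers, for this question or for matching.

The proof of Theorem A does not compute any orbit. We take a largest family of points, moving together, whose orbits can never merge. We then move the family until one of its points crosses a critical point and splits in two. By maximality the two halves must merge again. The same exchange argument produces stable pairs in Trahtman's proof of the road colouring theorem \cite{Tr}. The size of the family is an analogue of the coincidence rank of a Pisot substitution \cite{BK}, which Barge \cite{Ba} showed to be one for $\beta$-substitutions. We need only that it is finite. Proposition \ref{dense} is a weak form of the typicality theorems of \cite{FP,Sc}, and Lemma \ref{signs} is due in essence to Akiyama and Komornik \cite{AK}. We include proofs of both.

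Section 2 treats supports of acims, jumps of densities and merging of orbits. Sections 3 and 4 prove Theorems A and B. Section 5 writes out the densities for Lorenz maps.

\section{Preliminaries}

In Sections 2 and 3, $\beta$ and the $g_i$ are as in Theorem A. Let $K=\Q(\beta)$, and let $G$ be the group generated by the $g_i$ under composition. Each $u\in G$ has the form $u(x)=\pm\beta^{e(u)}x+u(0)$, with $e(u)\in\Z$ and $u(0)\in K$.

Call $\bc$ \emph{independent} if $1,c_1,\dots,c_k$ are linearly independent over $K$. Almost every $\bc$ is independent, and then
\begin{equation}\label{indep}
u\in G,\quad u(c_i)=c_j\qquad\Longrightarrow\qquad i=j,\quad u=\id .
\end{equation}

In this section $\bc$ is independent and $f=f_\bc$ is eventually expanding on $I$. Thus there are $\kappa>0$ and $\lambda>1$ such that, wherever $f^n$ is defined on $I$,
\begin{equation}\label{expand}
|(f^n)'|\ge\kappa\lambda^n .
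\end{equation}
The points $f^n(c_j\pm)$, $n\ge1$, do not belong to $C$. Otherwise \eqref{indep} would make an iterate of $f$ the identity on one side of $c_j$, contrary to \eqref{expand}.

Put $X=\R\setminus G(C)$. This set is $G$-invariant and has countable complement.

\subsection{Supports of acims}

We use the theorems of Lasota--Yorke \cite{LY} and Li--Yorke \cite{LiY}, applied to an expanding iterate. They say that $f|_I$ has an acim, that every acim is a convex combination of finitely many ergodic ones, and that the densities have bounded variation. We write $f^n(U)$ for the image of the part of $U$ on which $f^n$ is defined.

\begin{lemma}\label{support}
Let $S$ be the support of an ergodic acim $\mu$. Then $S$ contains an interval and $f(S\setminus C)\subset S$. If $U\subset S$ is an open interval with endpoints in $X$, then the open set $O=\bigcup_{n\ge0}f^n(U)$ contains $C\cap S$. In particular $C\cap S\subset\operatorname{int}S$.
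\end{lemma}

\begin{proof}
The first two assertions hold because the density has bounded variation and $f$ is continuous off $C$. Hence $O\subset S$. The set $O$ is forward invariant and $\mu(U)>0$, so $\mu(O)=1$ and $\overline O=S$. It remains to show that $C\cap\partial O=\emptyset$.

First, $O$ has finitely many components. Mark the finitely many components that contain $U$ or a critical point. An unmarked component is mapped affinely into another component. By \eqref{expand}, repeating this leads to a marked component after finitely many steps. Cut the marked components at the critical points, and follow each piece in this way. The components visited, together with the marked ones, form a finite family. Its union is forward invariant and contains $U$, so it equals $O$.

Since $O=U\cup f(O\setminus C)$, every point of $\partial O$ is an endpoint of $U$ or a one-sided image of a point of $\partial O\cup C$. Suppose that $c_j\in\partial O$. The endpoints of $U$ lie in $X$, and the critical orbits do not return to $C$. Going backwards from $c_j$, we therefore find points $z_r\in\partial O\setminus C$ with $f^r(z_r)=c_j$ for all $r\ge1$. They are distinct, because the orbit of $z_r$ first meets $C$ at time $r$. This contradicts the finiteness of $\partial O$.
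\end{proof}

\subsection{Frobenius--Perron operator and jumps of the density}

\begin{lemma}\label{jumps}
Let $h$ be the density of an acim of $f|_I$, extended by zero to $\R$. Then $h$ is continuous at the critical points, and its distributional derivative is
\begin{equation}\label{deriv}
h'=\sum_{j=1}^k h(c_j)\sum_{n\ge1}\left(\frac{\delta_{f^n(c_j+)}}{(f^n)'(c_j+)}-\frac{\delta_{f^n(c_j-)}}{(f^n)'(c_j-)}\right).
\end{equation}
\end{lemma}

\begin{proof}
Let $a_i$ be the slope of $g_i$, and let $I_i=(c_i,c_{i+1})$. Invariance means that
\[
h=\sum_i|a_i|^{-1}(h\mathbf 1_{I_i})\circ g_i^{-1}.
\]
Differentiating gives $h'=Qh'+\nu$, where
\[
Q\eta=\sum_i\frac{(g_i)_*(\eta|_{I_i})}{a_i},\qquad
\nu=\sum_j\left(\frac{h(c_j+)}{a_j}\,\delta_{f(c_j+)}-\frac{h(c_j-)}{a_{j-1}}\,\delta_{f(c_j-)}\right).
\]
By \eqref{expand}, $Q^n$ has norm at most $\kappa^{-1}\lambda^{-n}$ on finite signed measures on $I$. Hence $h'=\sum_{n\ge0}Q^n\nu$. This measure is carried by the critical orbits, which avoid $C$. So $h(c_j+)=h(c_j-)$, and \eqref{deriv} follows.
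\end{proof}

\subsection{Merging}

We say that $u\in G$ is \emph{regular at} $t\in\R$ if $u(t)\in I$ and the orbit of $u(t)$ avoids $C$. For $t\in X$, the second condition is automatic. If $u$ is regular at $t$, let $u_n\in G$ be the affine map that agrees with $f^n\circ u$ near $t$.

Two elements $u,v$ that are regular at $t$ \emph{merge at} $t$ if $u_n=v_\ell$ for some $n,\ell\ge0$. This is an equivalence relation, with two further properties.
\begin{itemize}
\item[(M1)] If $u$ and $v$ merge at $t$, then they merge at every point close enough to $t$ at which both are regular.
\item[(M2)] For $w\in G$, the elements $u$ and $v$ merge at $t$ if and only if $uw^{-1}$ and $vw^{-1}$ merge at $w(t)$.
\end{itemize}
The maps $g_{j-1}$ and $g_j$ are regular at $c_j$, and $c_j$ matches exactly when they merge there.

The next lemma is the only place where the Pisot property is used.

\begin{lemma}\label{finite}
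There is a finite set $\mathcal D\subset G$ with the following property. If $u$ and $v$ are regular at $t$, then for every sufficiently large $n$ there is $\ell$ with $v_\ell u_n^{-1}\in\mathcal D$.
\end{lemma}

\begin{proof}
Choose an integer $q\ge1$ with $qt_i\in\Z[\beta]$ for all $i$. Then $qu(0)\in\Z[\beta,\beta^{-1}]$ for every $u\in G$. By \eqref{expand}, there are $\rho>0$ and an integer $N$, independent of $u$ and $t$, such that
\[
e(u_n)-e(u_r)\ge\rho(n-r)-N\qquad(n\ge r).
\]
Writing $u_r=g_{i_r}u_{r-1}$, we have
\[
u_n(0)=\pm\beta^{e(u_n)-e(u)}u(0)+\sum_{r=1}^n\pm\beta^{e(u_n)-e(u_r)}t_{i_r}.
\]
Thus $u_n(0)\in q^{-1}\beta^{-N}\Z[\beta]$ for large $n$. Let $\sigma$ be an embedding of $K$ in $\mathbb C$ other than the identity. Since $|\sigma(\beta)|<1$, the same formula bounds $|\sigma(u_n(0))|$, for large $n$, by a constant independent of $u$ and $t$. Both statements also hold for $v_\ell(0)$ when $\ell$ is large.

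Let $L=\max|e_i|$. The integers $e(v_\ell)$ tend to $+\infty$ in steps of size at most $L$. So for large $n$ there is $\ell$ with $|e(v_\ell)-e(u_n)|\le L$, and $\ell\to\infty$ as $n\to\infty$.

The map $w=v_\ell u_n^{-1}$ has $|e(w)|\le L$. Its constant term
\[
w(0)=v_\ell(0)\mp\beta^{e(w)}u_n(0)
\]
lies in $q^{-1}\beta^{-N-L}\Z[\beta]$ and is uniformly bounded under every $\sigma$ as above. It is also bounded as a real number, because $w$ sends $u_n(t)\in I$ to $v_\ell(t)\in I$. Only finitely many elements of $q^{-1}\beta^{-N-L}\Z[\beta]$ satisfy these bounds.
\end{proof}

\section{Existence of matching}

We first show that typical critical orbits are somewhere dense, and then that such orbits match.

\subsection{Typical critical orbits}

\begin{proposition}\label{dense}
For almost every $\bc$ the following holds. If $f_\bc$ is eventually expanding on some interval, then for each $j$ the closure of $\{f_\bc^n(c_j+):n\ge1\}$ has non-empty interior.
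\end{proposition}

\begin{proof}
Fix $j$ and rational numbers $R,\kappa>0$ and $\lambda>1$. Consider the Borel set of independent $\bc$ such that
\[
f_\bc^n(c_j+)\in[-R,R]\setminus C,\qquad |(f_\bc^n)'(c_j+)|\ge\kappa\lambda^n\qquad(n\ge1).
\]
It suffices to prove the conclusion almost everywhere on this set. By Fubini's theorem we may fix $c_i$ for $i\ne j$ and vary $s=c_j$. Let $E$ be the resulting set of values of $s$.

For $s\in E$, let $\omega_n(s)$ be the set of parameters $s'$ for which the orbit of $s'+$ avoids the critical points at times $1,\dots,n-1$ and uses the same first $n$ branches as the orbit of $s+$. It is given by finitely many strict linear inequalities, so it is an open interval. On this interval the $n$th point of the orbit is $w_n(s')$, where $w_n\in G$ and $|w_n'|\ge\kappa\lambda^n$.

\emph{Step 1: $\limsup_n|w_n(\omega_n(s))|>0$ for almost every $s\in E$.}
Choose $p$ with $\lambda^p>2$. Let $\mathcal Z$ be the finite set of affine functions $s\mapsto g^{-1}(c_i)$, where $1\le i\le k$ and $g$ is a composition of fewer than $p$ branches, the identity included. By \eqref{indep}, distinct functions in $\mathcal Z$ take distinct values at any $s_0\in E$. Choose an open interval $V\ni s_0$ and $\delta>0$ such that the sets $\zeta(V)$, $\zeta\in\mathcal Z$, are more than $\delta$ apart.

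Suppose that $\omega_n\subset V$, that $|w_n(\omega_n)|\le\delta$, and that $n$ is so large that $|w_n'|$ exceeds the absolute values of the slopes in $\mathcal Z$. The equations $w_n(s')=\zeta(s')$, $\zeta\in\mathcal Z$, then have at most one solution in $\omega_n$ altogether. The next $p$ branches can change only at such a solution. Hence $\omega_n$ contains at most two intervals $\omega_{n+p}$.

For large $n_0$, the parameters $s\in E$ that satisfy these conditions for all $n\ge n_0$ are therefore covered, for every $r$, by $O(2^r)$ intervals of length $O(\lambda^{-rp})$. They form a null set. Every $s\in E\cap V$ with $|w_n(\omega_n(s))|\to0$ belongs to one of these null sets, and countably many intervals $V$ cover $E$.

\emph{Step 2.} Suppose that the orbit is nowhere dense for a subset of $E$ of positive measure. By Step 1 we may assume that the upper limit above exceeds a fixed $\delta>0$ on this subset. Each of its parameters admits a finite family of rational intervals, missed by the orbit, such that every interval of length $\delta$ meeting $[-R,R]$ contains a member of the family. There are countably many such families, so one family works on a set $E'$ of positive measure. Let $\eta$ be the least length of its members.

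Take a density point $s\in E'$. For infinitely many $n$, the interval $w_n(\omega_n(s))$ contains an interval of length $\delta$ that contains $w_n(s)$. Its preimage under $w_n$ contains $s$ and has length at most $\delta\kappa^{-1}\lambda^{-n}$. A proportion at least $\eta/\delta$ of that preimage lies outside $E'$. This is a contradiction.
\end{proof}

\subsection{Somewhere dense orbits match}

\begin{proposition}\label{match}
Let $\bc$ be independent, and let $f=f_\bc$ be eventually expanding on $I$. Suppose that $c_j$ lies in the support $S$ of an ergodic acim, and that the closure of the orbit of $c_j+$ has non-empty interior. Then $c_j$ matches.
\end{proposition}

\begin{proof}
A \emph{clique} over a non-empty open interval $U$ is a finite set $A\subset G$ such that $u(U)\subset S$ for all $u\in A$, and no two distinct elements of $A$ merge at any point of $U\cap X$. Cliques of size one exist.

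Let $A$ be a clique over $U$, and fix $t\in U\cap X$ and $u\in A$. By Lemma \ref{finite}, for large $n$ each $v\in A$ merges at $t$ with an element of $\mathcal Du_n$. Hence $\#A\le\#\mathcal D$. Let $m$ be the largest size of a clique.

\emph{Step 1: some clique of size $m$ over a neighbourhood of $c_j$ contains $\id$.}
Take a clique $A$ of size $m$ over $U$, and take $u\in A$. After shrinking $U$, we may assume that its endpoints lie in $X$. Lemma \ref{support}, applied to $u(U)$, gives $t_0\in U$ and $n\ge0$ with $f^n(u(t_0))=c_j$. Let $w\in G$ agree with $f^n\circ u$ on an open interval $U'$ with $t_0\in U'\subset U$.

The elements $w$ and $u$ merge at every point of $U'\cap X$. So replacing $u$ by $w$ gives a clique of size $m$ over $U'$. Compose its elements on the right with $w^{-1}$. By (M2), the result is a clique over $w(U')\ni c_j$ that contains $\id$. We again call it $A$.

\emph{Step 2: splitting at $c_j$.}
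Every $v\in A\setminus\{\id\}$ is regular at $c_j$. Indeed, suppose that the orbit of $v(c_j)$ first meets $C$ at time $n$. By \eqref{indep}, $f^n\circ v=\id$ near $c_j$. Then $v$ merges with $\id$ at nearby points of $X$, which is impossible in a clique.

By (M1), no two distinct elements of $A\setminus\{\id\}$ merge at $c_j$. Nor can such an element $v$ merge with $g_j$ at $c_j$. If it did, then at points of $X$ just to the right of $c_j$ it would merge with $g_j$, and hence with $\id$. Using points on the left, we see that $v$ does not merge with $g_{j-1}$ at $c_j$ either.

Assume now that $c_j$ does not match. Then
\[
B=(A\setminus\{\id\})\cup\{g_{j-1},g_j\}
\]
has $m+1$ elements, and no two of them merge at $c_j$. All of them send $c_j$ into $S$, because $c_j\in\operatorname{int}S$ and $S$ is closed and invariant.

\emph{Step 3: a larger clique.}
Apply Lemma \ref{finite} at $t=c_j$ with $u=g_j$, and put
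\[
z_n=u_n(c_j)=f^{n+1}(c_j+).
\]
For large $n$, we can choose for each $v\in B$ an element $v_\ell u_n^{-1}\in\mathcal D$. By (M2), these form a set $B_n\subset\mathcal D$ of $m+1$ elements. They are regular at $z_n$, they send $z_n$ into $S$, and no two of them merge at $z_n$.

The set $\mathcal D$ has finitely many subsets, and a finite union of nowhere dense sets is nowhere dense. So there are $B^*\subset\mathcal D$ and an open interval $U$ in which the points $z_n$ with $B_n=B^*$ are dense. Since $S$ is closed, every element of $B^*$ maps $U$ into $S$. If two of these elements merged at a point of $U\cap X$, then by (M1) they would merge at some $z_n$ with $B_n=B^*$. Hence $B^*$ is a clique of size $m+1$, a contradiction.
\end{proof}

\subsection{Proof of Theorem A}

Let $\bc$ be independent and satisfy Proposition \ref{dense}. A critical point in the support of $\mu$ lies in the support of an ergodic component, so it matches by Proposition \ref{match}. This proves (1).

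In \eqref{deriv}, we have $h(c_j)=0$ if $c_j$ is outside the support. If $c_j$ matches, then the terms coming from $c_j+$ and $c_j-$ cancel, with finitely many exceptions. So $h'$ is a finite sum of point masses. This proves (2).

When $k=1$, the critical point lies in the support of every acim. Otherwise an interval in the support would be expanded affinely for ever.

Finally, consider $f_{a,b,c}$ with $\tau=ac+b(1-c)-1>0$. Conjugating by $x\mapsto1-x$ if necessary, we may assume that $a>1$. The change of variable
\[
y=\frac{(a-1)x+1-ac}{\tau}
\]
turns the branches into $g_0(y)=ay$ and $g_1(y)=by-1$. The critical point becomes $(1-c)/\tau$, a non-constant M\"obius function of $c$. The map is eventually expanding by \cite[Proposition 3.3]{DFY}, so (1) and (2) apply for almost every $c$. \qed

\section{Generalized $\beta$-transformations}

Put $K=\Q(\beta)$ and $D_n=y_n-x_n$. Then
\begin{equation}\label{diff}
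D_0=1,\qquad D_{n+1}=\beta D_n-k_n,
\end{equation}
where the $k_n$ are uniformly bounded integers, the differences of the digits of the two orbits. If $\alpha\notin K$, then neither orbit meets a discontinuity. In that case each $k_n$ is constant near $\alpha$.

With $\theta=\alpha/(\beta-1)$, the translation $y=x+\theta$ turns $T_{\beta,\alpha}$ into the map of $[\theta,\theta+1)$ that multiplies by $\beta$ and reduces modulo $1$.

\subsection{Proof of Theorem B when $\beta$ is a Pisot number}

Take $g_0(y)=\beta y$ and $g_1(y)=y-1$, with critical point $s=\theta+1$. The resulting map $f$ preserves $[\theta,\beta s]$. It is eventually expanding there, since $g_1$ is used at most $\beta s$ times in a row. Its first return map to $[\theta,\theta+1)$ is the translate of $T_{\beta,\alpha}$ described above.

By Theorem A, $s$ matches for almost every $\alpha\notin K$. Let $\beta^n$ be the common derivative; then $n\ge1$. Apply $g_1$ until the common point lies in $[\theta,\theta+1)$. This gives $x_n=y_n$.

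By \eqref{diff}, matching persists on an open interval $W\ni\alpha$ on which the first $n$ digits of both orbits are constant. The union of these intervals is open and has full measure. On it the series \eqref{parry} is a step function.

For the last assertion, let $W'$ be any open subinterval of such a $W$. As long as the earlier digits are constant on $W'$, the point $x_r$ is affine in $\alpha$ with slope $(\beta^r-1)/(\beta-1)$. These slopes are unbounded. So there is a first $r\ge n$ such that $\beta x_r+\alpha$ is an integer for some $\alpha\in W'$. For this parameter $y_r=x_r$, and hence $x_{r+1}=0$ and $y_{r+1}=1$. Both orbits are periodic. \qed

\subsection{Proof of Theorem B when $\beta$ is neither Pisot nor Salem}

Let $\mathcal F$ be the set of $\alpha$ for which $(D_n)$ takes finitely many values. It contains the parameters with two finite orbits. It also contains those with matching, because after matching the orbits either agree for ever or restart together from $0$ and $1$.

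For $\alpha\notin\mathcal F$, the density has infinitely many jumps. Indeed, the derivative of \eqref{parry} is
\[
\sum_{n\ge0}\beta^{-n}(\delta_{x_n}-\delta_{y_n}),
\]
and an infinite orbit consists of distinct points. If only one orbit is infinite, the other affects only finitely many of its atoms. If both are infinite, cancellation at a point requires $x_n=y_n$.

So it suffices to find an interval $W$, in the required range, that is disjoint from $\mathcal F$. By \eqref{diff}, an equality $D_n=D_{n'}$ with $n\ne n'$ is a monic integer equation for $\beta$. Thus $\mathcal F$ is empty unless $\beta$ is an algebraic integer. We may therefore assume that $\beta$ has a conjugate $\gamma=\sigma(\beta)\ne\beta$ with $|\gamma|>1$. Define
\[
\Delta(\alpha)=\sum_{n\ge0}k_n\gamma^{-n-1}-1=-\lim_{n\to\infty}\gamma^{-n}\sigma(D_n),
\]
and extend $\Delta$ to $\R$ with period $1$. It vanishes on $\mathcal F$ and is continuous at every $\alpha\notin K$.

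It remains to find $\alpha\notin K$ with $\Delta(\alpha)\ne0$, lying in $(0,2-\beta)$ if $\beta<2$. Such an $\alpha$ exists by the next two lemmas. For an integer $m>\beta-1$, put $M=m/(\beta-1)>1$.

\begin{lemma}\label{rigid}
Suppose that $\Delta$ vanishes on $(0,m+1-\beta)\setminus K$. Then, for all integers $s_n$ with $|s_n|\le m$,
\[
\sum_{n\ge0}s_n\beta^{-n}=0\qquad\Longrightarrow\qquad\sum_{n\ge0}s_n\gamma^{-n}=0 .
\]
\end{lemma}

\begin{proof}
For $\theta\in[0,M-1]$ and $y\in[0,M]$, let $d_\theta(y)$ be the element of $\{0,\dots,m\}$ nearest to $\lfloor\beta y-\theta\rfloor$. The map $T_\theta(y)=\beta y-d_\theta(y)$ preserves $[0,M]$. On $[\theta,\theta+1)$ it is a translate of $T_{\beta,\alpha}$, with $\alpha\equiv(\beta-1)\theta\pmod 1$. Its discontinuities are the points with $\beta y=\theta+d$, $1\le d\le m$. Put
\[
\Phi_\theta(y)=\sum_{n\ge0}d_\theta(T_\theta^ny)\,\gamma^{-n-1}.
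\]
For $\theta\notin K$, the orbits of $\theta$ and $\theta+1$ avoid the discontinuities, and
\begin{equation}\label{nojump}
\Phi_\theta(\theta+1)-\Phi_\theta(\theta)-1=\Delta((\beta-1)\theta)=0 .
\end{equation}

\emph{Step 1: continuity.}
If the orbit of $y$ under $T_\theta$ avoids the discontinuities, then each digit is locally constant, and $\Phi$ is continuous at $(\theta,y)$.

Suppose instead that the orbit first meets a discontinuity at time $n$, with $\beta T_\theta^ny=\theta+d$, and that $\theta\notin K$. For nearby pairs, the $n$th digit is either $d$, followed by a point close to $\theta$, or $d-1$, followed by a point close to $\theta+1$. The two possible limits of $\Phi$ differ by $\gamma^{-n-1}$ times the left side of \eqref{nojump}. So $\Phi$ is again continuous at $(\theta,y)$.

If $y\notin K$, then meeting a discontinuity forces $\theta\notin K$. Therefore $\Phi_\theta(y)$ is continuous in $y$ when $\theta\notin K$, and continuous in $\theta$ when $y\notin K$.

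\emph{Step 2: for $y\notin K$, the value $\Phi_\theta(y)$ does not depend on $\theta$.}
Choose $p$ with $|\gamma|^p>2$, and fix $\theta_0\in(0,M-1)\setminus K$. Consider the compositions $g$ of between $1$ and $p$ maps $z\mapsto\beta z-d$, $0\le d\le m$. Distinct affine maps of this form have distinct values $g^{-1}(\theta_0)$. Choose an interval $V$ around $\theta_0$ for which the sets $g^{-1}(V)$ are pairwise disjoint.

Suppose that the first $n$ digits of $y$ are constant for $\theta$ in a subinterval of $V$. Then $z=T_\theta^ny$ is constant there too. The next $p$ digits can change only at a parameter $\theta=g(z)$, and $V$ contains at most one such parameter. By induction, after finitely many points are removed, $V$ consists of at most $2^r$ intervals on each of which the first $rp$ digits are constant.

By continuity, the oscillation of $\theta\mapsto\Phi_\theta(y)$ on $V$ is $O(2^r|\gamma|^{-rp})$ for every $r$. So it is zero. Thus this continuous function is locally constant at every point outside the countable set $K$. Its image is countable and connected, so it is constant.

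\emph{Step 3.}
Fix $\theta_*\in(0,M-1)\setminus K$, and put $\Phi=\Phi_{\theta_*}$. Let $0\le d\le m$, and suppose that $y\notin K$ and $\beta y-d\in[0,M]$. Choose $\theta\in[0,M-1]$ with $\theta\le\beta y-d<\theta+1$. Then $d_\theta(y)=d$, so Step 2 gives
\[
\gamma\,\Phi(y)=d+\Phi(\beta y-d).
\]
By continuity this also holds for $y\in K$ with $\beta y-d\in[0,M]$. Since $\Phi$ is bounded, iteration gives
\[
\Phi\Big(\sum_{n\ge0}d_n\beta^{-n-1}\Big)=\sum_{n\ge0}d_n\gamma^{-n-1}
\]
for every sequence of digits $d_n\in\{0,\dots,m\}$. Apply this to the positive and negative parts of $(s_n)$.
\end{proof}

\begin{lemma}\label{signs}
There are an integer $m>\beta-1$, equal to $1$ if $\beta<2$, and integers $s_n$ with $|s_n|\le m$, such that
\[
\sum_{n\ge1}s_n\beta^{-n}=1,\qquad\sum_{n\ge1}s_n\gamma^{-n}\ne1 .
\]
\end{lemma}

\begin{proof}
The sums $\sum_{n\ge1}s_n\beta^{-n}$ with $0\le s_n\le m$ fill $[0,M]$. If $\gamma$ is real and positive, take any such representation of $1$. The conclusion follows because $t\mapsto\sum s_nt^{-n}$ is strictly decreasing for $t>1$. Assume from now on that $\gamma$ is not a positive real number.

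For a set $P$ of positive integers, put $M_P=m\sum_{n\in P}\beta^{-n}$. The sums with $0\le s_n\le m$ for $n\in P$, and $-m\le s_n\le0$ for $n\notin P$, fill $[M_P-M,M_P]$. So $1$ has a representation with these signs whenever $M_P\ge1$.

If $\beta>2$, let $P=\{n:\re\gamma^{-n}\le0\}$. This set is non-empty, so $M_P\ge1$ for large $m$. The resulting representation has $\re\sum s_n\gamma^{-n}\le0$, as required.

Now let $\beta<2$ and $m=1$. Put $z=1/\gamma$. We claim that the compact convex set
\[
H=\Big\{1-\sum_{n\ge1}p_nz^n:\ 1\ge p_1\ge p_2\ge\dots\ge0\Big\}
\]
does not contain $0$. Otherwise, multiplying by $1-z$, we find that $z$ is a fixed point of
\[
\varphi(\zeta)=\frac{1+\sum_{n\ge1}(p_n-p_{n+1})\zeta^{n+1}}{1+p_1}.
\]
This function is bounded by $1$ on the unit disc and is not the identity. By the Schwarz lemma it has at most one fixed point in the open disc. Its coefficients are real, so $z$ is real. But $\varphi>0$ on $(-1,1)$, so $z>0$, a contradiction.

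Choose $w\in\mathbb C$ with $\re(w\zeta)>0$ for all $\zeta\in H$, and put
\[
P_0=\{n\ge1:\re(wz^n)\le0\}.
\]
Let $r\ge0$ be least such that $P=P_0\cup\{1,\dots,r\}$ has $M_P\ge1$. It exists because $M>1$. Represent $1$ with the signs prescribed by $P$.

If $r\ge1$, minimality gives $M_P-\beta^{-r}<1$, which forces $s_1=\dots=s_r=1$. For $n>r$ we have $s_n\re(wz^n)\le0$. Therefore
\[
\re\Big(w\Big(1-\sum_{n\ge1}s_nz^n\Big)\Big)\ge\re\Big(w\Big(1-\sum_{n=1}^rz^n\Big)\Big)>0 .\qedhere
\]
\end{proof}

With $s_0=-1$, the sequence in Lemma \ref{signs} violates the conclusion of Lemma \ref{rigid}. So $\Delta(\alpha)\ne0$ for some $\alpha\in(0,m+1-\beta)\setminus K$. This completes the proof of Theorem B.

\section{The densities for Lorenz maps}

Let $a$ and $b$ be integer powers of a Pisot number, and let $f=f_{a,b,c}$ with $ac+b(1-c)>1$. For almost every $c$, Theorem A gives $n$ and $\ell$ such that $f^n(c+)=f^\ell(c-)$, with equal derivatives. Integrating \eqref{deriv} shows that the invariant density is proportional to
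\begin{equation}\label{explicit}
\sum_{i=1}^{n-1}\frac{\mathbf 1_{[f^i(c+),1]}}{(f^i)'(c+)}-\sum_{i=1}^{\ell-1}\frac{\mathbf 1_{[f^i(c-),1]}}{(f^i)'(c-)} .
\end{equation}
For almost every parameter, the density can thus be found by iterating the two critical values finitely many times.

For an example with a contracting branch, take $a=2$, $b=1/2$ and $1/3<c<1/2$. The critical orbits begin
\[
c+\mapsto0\mapsto1-2c,\qquad c-\mapsto1\mapsto\frac{1-c}{2}\mapsto2-3c\mapsto1-2c,
\]
and both derivatives at the last step equal $1$. By \eqref{explicit}, the density is proportional to
\[
2\cdot\mathbf 1_{[0,\frac{1-c}2)}+\mathbf 1_{[\frac{1-c}2,\,2-3c)}+\tfrac12\cdot\mathbf 1_{[2-3c,\,1]} .
\]
Direct substitution in the Frobenius--Perron equation confirms this for every $c$ in the range.

\end{document}
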